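\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pPol}{pPol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\dom}{dom}
\newcommand{\I}{\mathcal I}
\newcommand{\IS}{\mathcal I_{\Str}}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Universality of intervals of partial clones on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a total clone $C$ on a finite set $A$, let $\I(C)$ be the lattice of partial clones with total part $C$, and let $\IS(C)$ consist of the strong ones. For $|A|=2$ these intervals are finite or of continuum cardinality, and a simple criterion tells which. We show that no such classification exists when $|A|\ge 8$. For every countable poset $P$ with finite principal ideals we construct a clone $C$ on $A$ such that $\IS(C)$ is the lattice of up-sets of $P$, and $\I(C)$ is the same lattice with a three-element chain added below. Hence every finite distributive lattice occurs, the set of clones with a countable interval is complete coanalytic and so not Borel, and the isomorphism problem for intervals is at least as hard as that for countable graphs.
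\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a finite set. An $n$-ary \emph{partial function} on $A$, where $n\ge1$, is a map $f\colon\dom f\to A$ with $\dom f\subseteq A^n$. It is \emph{total} if $\dom f=A^n$. We write $\Par(A)$ and $\Op(A)$ for the sets of partial and of total functions. A composition $f(g_1,\dots,g_n)$ is defined at those points where all $g_i$ are defined and their values form a point of $\dom f$.

A \emph{partial clone} is a subset of $\Par(A)$ that contains the projections and is closed under composition. A \emph{clone} is a partial clone of total functions. By $\Str(X)$ we denote the set of all restrictions of members of $X$, and $X$ is \emph{strong} if $X=\Str(X)$. Each clone $C$ has the two intervals
\begin{align*}
\I(C)&:=\{X \mid X\text{ a partial clone},\ X\cap\Op(A)=C\},\\
\IS(C)&:=\{X\in\I(C)\mid X\text{ is strong}\},
\end{align*}
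both ordered by inclusion. The least element of $\IS(C)$ is $\Str(C)$.

Lau's problem asks for a description of these intervals, and first of all for their cardinalities; see \cite{Lau,CHSW1}. On two elements the cardinalities are known. Building on work that goes back to Alekseev and Voronenko \cite{AV}, they were determined by Couceiro, Haddad, Sch\"olzel and Waldhauser \cite{CHSW1} for $\I(C)$, and by Sch\"olzel \cite{Sch} for $\IS(C)$.

\begin{theorem}[\cite{CHSW1,Sch}]\label{thm:boolean}
Let $C$ be a clone on $\{0,1\}$. If $C$ contains all idempotent monotone functions or all idempotent self-dual functions, then $\I(C)$ and $\IS(C)$ are finite. Otherwise both have continuum cardinality.
\end{theorem}

On larger sets the problem has been treated one family of clones at a time. Maximal clones were studied by Haddad, Lau and Rosenberg \cite{HLR,HL}, and Alekseev \cite{Ale1} finished the determination of those with a finite interval. Polynomials modulo $k$ are treated in \cite{Ale2}. In the language of relations, a closely related finiteness question was studied by Davey, Nguyen and Pitkethly \cite{DP,DNP}. Sch\"olzel \cite{Sch} asked whether the dichotomy survives for $|A|\ge3$, and whether $\IS(C)$ always embeds into $\IS(D)$ when $D\subseteq C$.

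Our aim is to show that the general problem has no solution in the style of Theorem~\ref{thm:boolean}, because the intervals can be prescribed with great freedom. Call a poset \emph{finitary} if it is countable (possibly finite or empty) and each element has only finitely many elements below it. Let $\U(P)$ be the lattice of up-sets of $P$. Let $\mathbf 3\oplus L$ be the lattice $L$ with a chain of three new elements placed below it.

\begin{theorem}\label{thm:main}
Let $|A|\ge8$, and let $P$ be a finitary poset.

Then there is a clone $C_P$ on $A$, containing all constants, such that
\[ \IS(C_P)\cong\U(P)\qquad\text{and}\qquad \I(C_P)\cong\mathbf 3\oplus\U(P). \]
If $P$ is finite, then $C_P$ is determined by finitely many relations.
\end{theorem}

The set $A$ does not depend on $P$, and the theorem describes the whole interval. In Section~\ref{sec:cons} we draw the following consequences for each $A$ with $|A|\ge8$.
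\begin{enumerate}[label=(\roman*)]
\item A finite modular lattice is isomorphic to some $\IS(C)$ if and only if it is distributive.
\item The set of clones with a countable interval is complete coanalytic. So no Borel condition on $C$ separates countable intervals from those of continuum cardinality.
\item Classifying the intervals up to isomorphism is at least as hard as classifying all countable graphs.
\item A clone with continuum many strong partial clones in its interval can have a subclone with only one.
\end{enumerate}

Coding relations by graphs, and definability by graph homomorphisms, is an idea from \cite{CHSW1,CHSW2,Sch}, where cycles already play a part. Cycles of distinct prime lengths are a familiar source of antichains. For clones on infinite sets, lattices of order ideals were realized as monoidal intervals by Pinsker \cite{Pin}. In our setting the main difficulty is to control \emph{all} invariant relations of the clone. Identifying variables in the relations that code $P$ produces many unwanted relations, and these must not contribute to the interval.

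\section{Further definitions}

A \emph{relation} is a non-empty set $R\subseteq A^V$, where $V$ is a finite set of coordinates. Tuples are maps $V\to A$, and we write $x_v$ for $x(v)$. A relation is \emph{reduced} if no two of its coordinates agree on all its tuples.

An $n$-ary partial function $f$ \emph{preserves} $R$ if $f(x^1,\dots,x^n)\in R$ for all $x^1,\dots,x^n\in R$ on which $f$ is defined in every coordinate. For a set $\Sigma$ of relations, $\pPol\Sigma$ and $\Pol\Sigma$ are the sets of partial and of total functions preserving all of them. The relations preserved by all members of a clone $C$ form the set $\Inv C$.

\subsection{Definability}

An \emph{atom} $\sigma(h)$ over $V$ consists of a relation $\sigma\subseteq A^U$ and a map $h\colon U\to V$. A tuple $y\in A^V$ \emph{violates} it if $y\circ h\notin\sigma$. The atom \emph{holds on} $R\subseteq A^V$ if no tuple of $R$ violates it.

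We call $R$ \emph{definable} from $\Sigma$ if every $y\in A^V\setminus R$ violates an atom $\sigma(h)$ that holds on $R$, where $\sigma\in\Sigma$ or $\sigma$ is equality. Equivalently, $R$ is the solution set of a conjunction of such atoms. Deleting repeated coordinates shows that every relation is interdefinable with a reduced one.

\begin{theorem}[Geiger \cite{Gei}, Romov \cite{Rom}]\label{thm:galois}
\mbox{}
\begin{enumerate}[label=(\roman*)]
\item The strong partial clones are the sets $\pPol\Sigma$, and $\pPol\Sigma\subseteq\pPol\{R\}$ if and only if $R$ is definable from $\Sigma$.
\item $R\in\Inv\Pol\Sigma$ if and only if $R$ is a projection of a relation definable from $\Sigma$.
\end{enumerate}
\end{theorem}

\subsection{Colours}

From now on $\{0,1,\dots,7\}\subseteq A$, and the elements of $A$ are called \emph{colours}. The two colours in each of the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ are \emph{opposite}. Put
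\begin{align*}
\eps&:=\{(a,c)\in A^2\mid a\text{ and }c\text{ are not opposite}\},\\
\alpha&:=\{(a,a)\mid a\in A\}\cup\{(0,7),(7,0)\}.
\end{align*}
Then $\alpha$ is an equivalence relation contained in $\eps$, and membership in $\eps$ depends only on $\alpha$-classes.

Graphs are undirected. Until Section~\ref{sec:cons} they are finite and have a loop at every vertex, so a homomorphism may contract edges. Loops do not count towards the length of a cycle. A \emph{colouring} of a graph $H$ is a tuple $x\in A^H$ with $(x_u,x_v)\in\eps$ for every edge $uv$.

We use two \emph{palettes},
\[ T:=\{1,2,5,6\}\qquad\text{and}\qquad T':=\{1,2,3,4\}. \]
A cycle $Z$ of length $4m$ or $4m+1$ has \emph{index} $m$. A map $x\colon Z\to T$ is \emph{$T$-regular} if $T$ can be identified with $\Z_4$, with opposite colours differing by $2$, in such a way that the following holds. On going once around $Z$, the value of $x$ increases by $1$ along every edge, except for at most one edge along which it stays the same. Such an edge is a \emph{pause}, and it exists precisely when the length is $4m+1$. The same definition applies to $T'$.

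A regular map uses all four colours of its palette. Regularity is invariant under automorphisms of $Z$, since the identification with $\Z_4$ may be negated.

\section{Patterns}

\begin{definition}
A \emph{pattern} is a graph $\Pi$ built from the following pieces:
\begin{itemize}
\item disjoint cycles of length at least $8$, each having an index and a palette;
\item a vertex $s$, the \emph{sink}, adjacent to all vertices;
\item possibly a vertex $d$, the \emph{hub}, adjacent to all vertices of one of the cycles, the \emph{rim};
\item possibly one more edge, the \emph{bridge}, joining two of the components which the preceding pieces form when $s$ is deleted.
\end{itemize}
A cycle \emph{of the pattern} always means one of those in the first item.

A tuple $x\in A^\Pi$ is \emph{active} if $x_s=7$, if $x_d=5$ when there is a hub, and if $x$ is regular on every cycle with respect to the palette of that cycle.
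\end{definition}

\subsection{The patterns of a poset}

Let $(P,\preceq)$ be a finitary poset whose elements are positive integers. Adjoin $0$ as a least element, and call the result $P_0$. Fix distinct primes $n_0,n_1,n_2,\dots$ congruent to $1$ modulo $3$. Let $Z_k$ be pairwise disjoint cycles, where $Z_k$ has length $4n_k$ and its vertices are numbered in order by $\Z_{4n_k}$.

For $j\in P_0$, the pattern $G_j$ has the cycles $Z_k$ with $k\preceq j$. The cycle $Z_j$ has palette $T$, and the others have palette $T'$. If $j\ne0$, then there is a hub with rim $Z_0$. The pattern $G_0$ has no hub, and no $G_j$ has a bridge. For $k\preceq j$ the graph $G_k$ is an induced subgraph of $G_j$, although the palette of $Z_k$ changes if $k\neq j$.

Let $j\in P$. A \emph{chord} of $G_j$ is a pair $e=\{u,v\}$ of non-adjacent vertices, other than a pair on one cycle with $v-u\equiv2\pmod4$. Every active tuple gives opposite colours to the excluded pairs. For each chord we define a pattern $B_{j,e}$, called a \emph{cover}, and a map $\pi\colon B_{j,e}\to G_j$.

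Choose a prime $b\equiv2\pmod3$. Replace each cycle $Z_k$ of $G_j$ by a cycle $\tilde Z_k$ of length $4bn_k$ with the same palette. Keep the sink and the hub, with rim $\tilde Z_0$. Let $\pi$ fix $s$ and $d$, and map $\tilde Z_k$ onto $Z_k$ by reduction modulo $4n_k$. Then add one further piece.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $u$ and $v$ are not on a common cycle. Then they lie in different components of $G_j-s$. Join a preimage of $u$ to a preimage of $v$ by a bridge.
\item Suppose that $u,v\in Z_k$. After interchanging them if necessary, we have $v-u\equiv4t+\eta\pmod{4n_k}$ with $\eta\in\{0,1\}$. Here $n_k\nmid t$, since $u$ and $v$ are not adjacent. Choose a prime $b'$ with $b'\equiv2\pmod3$ and $b'\equiv-t\pmod{n_k}$. Add a cycle of length $4b'+1-\eta$, with the palette of $Z_k$ and joined to the sink. Let $\pi$ map it to the closed walk that starts at $v$, takes $4b'-\eta$ forward steps along $Z_k$ to $u$, and returns to $v$ along $e$. This cycle has index $b'$.
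\end{enumerate}

By Dirichlet's theorem there are infinitely many candidates for each $b$ and $b'$. The pattern $G_j$ is determined by $j$ and the finite set $\{k\mid k\preceq j\}$, so there are only countably many covers for all posets $P$ together. We choose the primes $b,b'$ once and for all, with no prime used twice, and say that they are \emph{reserved} for their cover.

\begin{lemma}\label{lem:cover}
The map $\pi$ is a homomorphism from $B_{j,e}$ to the graph $G_j$ with the edge $e$ added. A tuple $x\in A^{G_j}$ is active if and only if $x\circ\pi$ is active.
\end{lemma}

\begin{proof}
The first claim holds by construction. The tuple $x$ is regular on $Z_k$ if and only if $x\circ\pi$ is regular on $\tilde Z_k$. If $x$ is regular on $Z_k$, then its value increases by $1$ at each forward step of the walk in (b), and by $\eta$ at the last step. So $x\circ\pi$ is regular on the extra cycle too.
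\end{proof}

Let $\Sy_P$ consist of all $G_j$ with $j\in P_0$ and all their covers. The \emph{parts} of $G_j$ are the patterns $G_k$ with $k\preceq j$. The only part of a cover is the cover itself. A tuple is active \emph{on a part} if its restriction is active for that part, with the palettes of that part.

\subsection{Patterns are rigid}

\begin{lemma}\label{lem:rigid}
Let $\Pi,H\in\Sy_P$, let $g\colon\Pi\to H$ be a graph homomorphism, and let $x$ be a colouring of $H$ such that $x\circ g$ is active.

Then $\Pi$ is a part of $H$, and $g$ induces an automorphism of each cycle of $\Pi$. Moreover, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $g$ fixes the sink, and the hub if $\Pi$ has one, and $x$ is active on $\Pi$;
\item $\Pi=G_0$, $H=G_j$ for some $j\in P$, and $g(s)=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Cycles.} Let $Z$ be a cycle of $\Pi$, of index $m$. Its image is a closed walk in $H$. If $g$ contracts the pause of $Z$, we delete that step from the walk. No other edge is contracted. Two consecutive steps change the colour by $1$ or $2$ in $\Z_4$, so the walk never backtracks.

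For every vertex of $g(Z)$ there is a vertex of $g(Z)$ of the opposite colour, and the two are not adjacent. Hence the walk avoids the sink. If it used the bridge, it would use it in both directions. The two changes of colour would be negatives of each other and would lie in $\{0,1\}$, so there would be two pauses. Thus the walk stays on a single cycle of $H$, or on the rim together with the hub. In the latter case it avoids the hub, which is adjacent to the whole rim.

Therefore the walk winds $w\ge1$ times around a cycle $Z'$ of $H$. If it contains a pause, then the corresponding edge of $Z'$ gives $w$ pauses, so $w=1$ and $Z'$ has the length of $Z$. Otherwise it consists of $4m$ steps, each increasing the colour by $1$, so $4$ divides $|Z'|$ and $w|Z'|=4m$. In both cases
\begin{equation}\label{eq:div}
\text{the index of $Z'$ divides the index of $Z$.}
\end{equation}
If $Z'$ and $Z$ have the same length, then $g$ maps $Z$ isomorphically onto $Z'$.

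\emph{Sink and hub.} Only the sink and the hub of $H$ can be adjacent to a whole cycle of $H$. So $g(s)\in\{s,d\}$, and $g(d)\in\{s,d\}$ if $\Pi$ has a hub. If $\Pi$ has a hub, then it also has a cycle with palette $T$, so the colour $6$ occurs on $g(\Pi)$. As $g(d)$ has the opposite colour $5$, it is not the sink. Hence $H$ has a hub and $g(d)=d$. Then $g(s)=s$, because $g(s)$ has colour $7$.

\emph{The pattern $\Pi$.} Suppose that $H$ is a cover. Each of its indices is divisible by a prime reserved for $H$, so \eqref{eq:div} gives $\Pi=H$. No index of $H$ divides another, so each cycle is mapped onto itself.

Suppose that $H=G_j$. By \eqref{eq:div}, a cycle of index $n_k$ or $bn_k$ is mapped onto $Z_k$, which forces $k\preceq j$. A cycle of index $b'$ has no possible image. So $\Pi$ is not a cover of type (b). It is not a cover of type (a) either, since the ends of its bridge would be sent to different components of $G_j-s$. Hence $\Pi=G_k$ with $k\preceq j$, and again each cycle is mapped onto itself.

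If $g(s)=s$, then (i) holds, since regularity is invariant under automorphisms. Otherwise $\Pi$ has no hub and $H$ has one, which gives (ii).
\end{proof}

\section{The clone $C_P$ and its invariant relations}

For $H\in\Sy_P$ define
\[ \rho_H:=\{x\in A^H\mid x\text{ is a colouring of $H$ that is active on no part of $H$}\}, \]
and write $\rho_j$ for $\rho_{G_j}$. The relations $\alpha$, $\eps$ and $\rho_H$ with $H\in\Sy_P$ are called \emph{basic}, and we put
\[ C_P:=\Pol\bigl(\{\alpha,\eps\}\cup\{\rho_H\mid H\in\Sy_P\}\bigr). \]
Every basic relation contains all constant tuples, so $C_P$ contains all constants. If $P$ is finite, then so is $\Sy_P$.

Membership in $\rho_H$ does not change when an entry other than the one at the sink is replaced by an $\alpha$-equivalent colour. Indeed, an active tuple has values in $\{1,\dots,6\}$ outside the sink.

For a relation $R\subseteq A^V$, write $u\approx_Rv$ if $(x_u,x_v)\in\alpha$ for all $x\in R$. Let $\Gamma_R$ be the graph on $V$ in which $u$ and $v$ are adjacent if $(x_u,x_v)\in\eps$ for all $x\in R$. Equivalent coordinates are adjacent and have the same neighbours. A tuple $y\in A^V$ is \emph{admissible} for $R$ if it violates no $\alpha$-atom and no $\eps$-atom that holds on $R$.

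Every colouring of $H$ with at most two non-zero entries lies in $\rho_H$. Therefore
\begin{equation}\label{eq:graph}
\Gamma_{\rho_H}=H,\quad\text{and $\approx_{\rho_H}$ is equality.}
\end{equation}

\begin{lemma}\label{lem:describe}
Let $R\subseteq A^V$ be a reduced relation in $\Inv C_P$, and let $y\in A^V\setminus R$ be admissible.

Then there are $\Pi\in\Sy_P$ and a homomorphism $g\colon\Pi\to\Gamma_R$ such that $\rho_\Pi(g)$ holds on $R$ and $y\circ g$ is active.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:galois}, $R$ is the projection of the solution set $R'\subseteq A^{V'}$ of a conjunction of basic atoms and equalities, where $V\subseteq V'$. As $R$ is reduced, the equalities can be eliminated by identifying variables.

Extend $y$ to $\bar y\in A^{V'}$ as follows. Let $z\in V'\setminus V$. If $z\approx_{R'}v$ for some $v\in V$, let $\bar y_z:=y_v$, except that $7$ is replaced by $0$. This does not depend on the choice of $v$, since $y$ is admissible. If there is no such $v$, let $\bar y_z:=0$. The colour $0$ has no opposite, so $\bar y$ is admissible for $R'$.

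Since $y\notin R$, the tuple $\bar y$ violates an atom of the conjunction. By admissibility this is an atom $\rho_H(h)$, and $\bar y\circ h$ is a colouring of $H$. Hence $\bar y\circ h$ is active on a part $\Pi$ of $H$. The atom $\rho_\Pi(h|_\Pi)$ holds on $R'$.

We have $\bar y_{h(s)}=7$, so $h(s)\in V$. Put $g(s):=h(s)$. For any other vertex $u$ of $\Pi$ the value $\bar y_{h(u)}$ lies in $\{1,\dots,6\}$. So there is $g(u)\in V$ with $g(u)\approx_{R'}h(u)$ and $y_{g(u)}=\bar y_{h(u)}$. The atom $\rho_\Pi(g)$ then holds on $R'$, and hence on $R$. In particular $g$ is a homomorphism into $\Gamma_R$.
\end{proof}

\subsection{Retractions}

Let $R\subseteq A^V$ be a reduced relation in $\Inv C_P$, and let $H\in\Sy_P$. A map $h\colon H\to V$ is an \emph{embedding} if it preserves adjacency and non-adjacency as a map into $\Gamma_R$, and $h(u)\approx_Rh(v)$ only for $u=v$. Its \emph{retraction} $r\colon V\to H$ is given by
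\[ r(v):=\begin{cases}u&\text{if }v\approx_Rh(u),\\ s&\text{if there is no such }u.\end{cases} \]
Then $r\circ h$ is the identity. As the sink is adjacent to everything, $r$ is a homomorphism $\Gamma_R\to H$.

Suppose that $H=G_j$ with $j\in P$. A \emph{twin} for $h$ is a coordinate $p\approx_Rh(d)$ such that the atom $\rho_0(p,h|_{Z_0})$ holds on $R$. Here $p$ is substituted for the sink of $G_0$.

Consider the tuple that is $7$ at $d$, is $T$-regular on $Z_0$, and is $0$ elsewhere. It lies in $\rho_j$, since its entry at the sink is $0$. Thus
\begin{equation}\label{eq:notwin}
\rho_0(d,Z_0)\text{ does not hold on }\rho_j\qquad(j\in P).
\end{equation}

The next lemma says that twins are the only obstacle to retracting $R$ onto an embedded pattern.

\begin{lemma}\label{lem:retract}
Let $h\colon H\to V$ be an embedding with retraction $r$, and let $x\in\rho_H$. Let $y\in A^V$ agree with $x\circ r$, except that on $r^{-1}(d)$ we only require $(y_v,x_d)\in\alpha$.

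If $y\notin R$, then $H=G_j$ for some $j\in P$, the tuple $x$ is $T$-regular on $Z_0$, and $y_p=7$ for some twin $p$.
\end{lemma}

\begin{proof}
The tuple $y$ is admissible, because $r$ is a homomorphism and is constant on the classes of $\approx_R$. Take $\Pi$ and $g$ from Lemma~\ref{lem:describe}. Let $x'$ be $x$, except that $x'_d:=7$ if $H$ has a hub and $x_d=0$. Then $x'$ is a colouring of $H$, and $x'\circ r\circ g=y\circ g$ is active. Apply Lemma~\ref{lem:rigid} to $r\circ g$ and $x'$.

In case (i), $x'$ is active on the part $\Pi$. Either $d\notin\Pi$ or $x'_d=5$, so $x$ is active on $\Pi$ as well. This contradicts $x\in\rho_H$.

So case (ii) holds: $\Pi=G_0$, $H=G_j$, and $p:=g(s)$ satisfies $p\approx_Rh(d)$ and $y_p=7$. Since $r\circ g$ induces an automorphism of $Z_0$, the tuple $x$ is $T$-regular on $Z_0$. For $u\in Z_0$ we have $g(u)\approx_Rh(r(g(u)))$. The relation $\rho_0$ is invariant under automorphisms of $Z_0$ and under $\alpha$-equivalent replacements on $Z_0$. As $\rho_0(g)$ holds on $R$, so does $\rho_0(p,h|_{Z_0})$.
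\end{proof}

\begin{corollary}\label{cor:retract}
Let $j\in P$, and let $h\colon G_j\to V$ be an embedding without a twin such that $\rho_j(h)$ holds on $R$. Then $\rho_j$ is definable from $R$.

In particular, $\rho_j$ is definable from $\rho_l$ whenever $j\preceq l$.
\end{corollary}

\begin{proof}
If $x\in\rho_j$, then $x\circ r\in R$ by Lemma~\ref{lem:retract}. If $x\circ r\in R$, then $x=x\circ r\circ h\in\rho_j$. Thus $\rho_j=\{x\mid x\circ r\in R\}$. For the last claim, take $R=\rho_l$ and let $h$ be the inclusion. It is an embedding without a twin by \eqref{eq:graph} and \eqref{eq:notwin}.
\end{proof}

\section{The interval $\IS(C_P)$}

For $j\in P$ we add a twin to $\rho_j$ as a new coordinate $q$:
\[ \rho_j^+:=\{x\in A^{G_j\cup\{q\}}\mid x|_{G_j}\in\rho_j,\ (x_q,x_d)\in\alpha,\ (x_q,x|_{Z_0})\in\rho_0\}. \]
Given the first two conditions, the third only forbids that $x_q=7$ while $x$ is $T$-regular on $Z_0$. Hence
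\begin{equation}\label{eq:extend}
\text{each $x\in\rho_j$ extends to $\rho_j^+$ by }\ x_q:=\begin{cases}0&\text{if }x_d=7,\\x_d&\text{otherwise.}\end{cases}
\end{equation}
So $\rho_j$ is a projection of $\rho_j^+$. Put
\[ \B:=\{\alpha,\eps,\rho_0\}\cup\{\rho_B\mid B\in\Sy_P\text{ a cover}\}\cup\{\rho_j^+\mid j\in P\}. \]
Then $\Pol\B=C_P$. All members of $\B$ are reduced; for $\rho_j^+$, note that it contains the tuple that is $7$ at $q$ and $0$ elsewhere.

We first show that $\pPol\B$ is the largest element of the interval. In the terminology of \cite{SS}, the set $\B$ is a weak base.

\begin{lemma}\label{lem:base}
Every $X\in\IS(C_P)$ is contained in $\pPol\B$.
\end{lemma}

\begin{proof}
Let $W$ be the set of relations preserved by $X$. Then $W\subseteq\Inv C_P$ and $\Pol W=C_P$, and $W$ is closed under definability. Let $\sigma\subseteq A^U$ belong to $\B$. By Theorem~\ref{thm:galois}, $\sigma$ is the projection of some $R\in W$ with coordinates $V\supseteq U$. Since $\sigma$ is reduced, we may assume that $R$ is reduced.

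It suffices to find $\tau\colon V\to U$, fixing $U$ pointwise, such that $x\circ\tau\in R$ for all $x\in\sigma$. For then $\sigma=\{x\mid x\circ\tau\in R\}\in W$. There are three cases.
\begin{itemize}
\item $\sigma\in\{\alpha,\eps\}$, say $U=\{u_1,u_2\}$. Let $\tau(v):=u_2$ if $v\approx_Ru_2$ and $v\ne u_1$, and $\tau(v):=u_1$ otherwise. For $x\in\sigma$ the tuple $x\circ\tau$ is admissible and has at most two values. An active tuple has more values, so $x\circ\tau\in R$ by Lemma~\ref{lem:describe}.

\item $\sigma=\rho_H$, where $H$ is $G_0$ or a cover. By \eqref{eq:graph} the inclusion $H\to V$ is an embedding. By Lemma~\ref{lem:retract} its retraction can serve as $\tau$.

\item $\sigma=\rho_j^+$. The projection of $R$ to $G_j$ is $\rho_j$, so the inclusion $G_j\to V$ is an embedding. Let $r$ be its retraction. Put $\tau(v):=q$ if $r(v)=d$ and $v\ne d$, and $\tau(v):=r(v)$ otherwise. Suppose that $x\in\rho_j^+$ and $x\circ\tau\notin R$. By Lemma~\ref{lem:retract}, $x$ is $T$-regular on $Z_0$ and $x_{\tau(p)}=7$ for a twin $p$. By \eqref{eq:notwin} we have $p\neq d$, so $\tau(p)=q$. This contradicts $x\in\rho_j^+$.\qedhere
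\end{itemize}
\end{proof}

Next we show that, modulo $\B$, only the relations $\rho_j$ matter. This is the purpose of the covers.

\begin{lemma}\label{lem:reduce}
Let $R\in\Inv C_P$, and let $J$ be the set of all $j\in P$ such that $\rho_j$ is definable from $R$.

Then $R$ is definable from $\B\cup\{\rho_j\mid j\in J\}$.
\end{lemma}

\begin{proof}
We may assume that $R\subseteq A^V$ is reduced. Let $y\in A^V\setminus R$. We have to find an atom that holds on $R$, is violated by $y$, and uses one of the stated relations.

If $y$ is not admissible, then an $\alpha$-atom or an $\eps$-atom will do. Otherwise Lemma~\ref{lem:describe} gives an atom $\rho_\Pi(h)$ holding on $R$ with $y\circ h$ active. If $\Pi$ is $G_0$ or a cover, we are done. So let $\Pi=G_j$ with $j\in P$.

Suppose that two non-adjacent vertices $u,v$ of $G_j$ have adjacent, possibly equal, images in $\Gamma_R$. As $y$ is admissible, $y\circ h$ does not give them opposite colours. So $e=\{u,v\}$ is a chord, and $h\circ\pi$ is a homomorphism $B_{j,e}\to\Gamma_R$. For $x\in R$ the tuple $x\circ h$ is not active, so by Lemma~\ref{lem:cover} neither is $x\circ h\circ\pi$. Hence $\rho_{B_{j,e}}(h\circ\pi)$ holds on $R$. By the same lemma, $y$ violates it.

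We may now assume that $h$ preserves non-adjacency. Then $h(u)\approx_Rh(v)$ implies that $u$ and $v$ are adjacent. But the active tuple $y\circ h$ gives $\alpha$-inequivalent colours to distinct adjacent vertices of $G_j$, and $y$ is admissible. So $u=v$, and $h$ is an embedding.

If $h$ has a twin $p$, extend $h$ by $q\mapsto p$. This gives a $\rho_j^+$-atom that holds on $R$ and is violated by $y$. If $h$ has no twin, then $j\in J$ by Corollary~\ref{cor:retract}, and we use the atom $\rho_j(h)$ itself.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $J\subseteq P$ be a down-set, and let $j\in P$. If $\rho_j$ is definable from $\B\cup\{\rho_l\mid l\in J\}$, then $j\in J$.
\end{lemma}

\begin{proof}
Let $y\in A^{G_j}$ be active. It is a colouring of $G_j$ that does not lie in $\rho_j$. So it violates an atom $\sigma(h)$ that holds on $\rho_j$, with $\sigma$ among the stated relations or equality.

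By \eqref{eq:graph}, $y$ satisfies all equalities, $\alpha$-atoms and $\eps$-atoms holding on $\rho_j$. Hence $y\circ h$ is active on one of the patterns $\Pi$ occurring in the definition of $\sigma$. Here $\Pi$ is a part of $H$ if $\sigma=\rho_H$. If $\sigma=\rho_l^+$, it is a part of $G_l$ or the copy of $G_0$ on $\{q\}\cup Z_0$. The map $h|_\Pi$ is a homomorphism into $G_j$.

By Lemma~\ref{lem:rigid} we have $\Pi=G_k$ for some $k\preceq j$, and $y$ is $T$-regular on $Z_k$. But $y$ uses the palette $T'$ on all cycles except $Z_j$. So $k=j$, and therefore $\sigma$ is $\rho_l$ or $\rho_l^+$ for some $l\succeq j$. The same lemma shows that $h(d)=d$ and that $h$ induces an automorphism of $Z_0$.

If $\sigma=\rho_l^+$, then $h(q)\approx_{\rho_j}d$, so $h(q)=d$. Then $\rho_0(d,Z_0)$ holds on $\rho_j$, contrary to \eqref{eq:notwin}. Thus $\sigma=\rho_l$ with $l\in J$, and $j\in J$ follows.
\end{proof}

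\begin{theorem}\label{thm:strong}
The map
\[ J\longmapsto X_J:=\pPol\bigl(\B\cup\{\rho_j\mid j\in J\}\bigr) \]
is an anti-isomorphism from the lattice of down-sets of $P$ onto $\IS(C_P)$. Consequently $\IS(C_P)\cong\U(P)$.
\end{theorem}

\begin{proof}
Each $X_J$ has total part $C_P$. By Lemma~\ref{lem:indep} and Theorem~\ref{thm:galois}, we have $X_J\subseteq X_{J'}$ if and only if $J\supseteq J'$.

Let $X\in\IS(C_P)$, and let $J$ be the set of all $j\in P$ such that $X$ preserves $\rho_j$. This is a down-set by Corollary~\ref{cor:retract}, and $X\subseteq X_J$ by Lemma~\ref{lem:base}. By Lemma~\ref{lem:reduce}, every relation preserved by $X$ is definable from $\B\cup\{\rho_j\mid j\in J\}$. Hence $X_J\subseteq X$. Taking complements turns down-sets into up-sets.
\end{proof}

\section{The interval $\I(C_P)$}

Write $C:=C_P$. We apply $\alpha$ and $\eps$ to points of $A^n$ coordinatewise. A subset of $A^n$ is \emph{saturated} if it is a union of $\alpha$-classes.

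\begin{lemma}\label{lem:saturated}
Every $f\in\pPol\B$ with saturated domain belongs to $\Str(C)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:strong}, the least element $\Str(C)$ of $\IS(C)$ is $X_P$. So we must show that $f$ preserves each $\rho_j$. Take tuples of $\rho_j$ on which $f$ is defined in every coordinate, and extend them to $\rho_j^+$ by \eqref{eq:extend}. The argument of $f$ in coordinate $q$ is $\alpha$-equivalent to the argument in coordinate $d$, so it lies in $\dom f$. The result of applying $f$ lies in $\rho_j^+$, and its restriction lies in $\rho_j$.
\end{proof}

\begin{theorem}\label{thm:all}
Exactly three members of $\I(C)$ are not strong. They form the chain
\[ C\ \subset\ C\cup\{f\mid\dom f=\emptyset\}\ \subset\ \{f\in\Str(C)\mid\dom f\text{ is saturated}\} \]
below $\Str(C)$. Consequently $\I(C_P)\cong\mathbf3\oplus\U(P)$.
\end{theorem}

\begin{proof}
The three sets are partial clones with total part $C$; for the third one this uses that its members preserve $\alpha$. They are distinct, and none is strong.

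Let $X\in\I(C)$, and let $\mathcal F$ be the family of domains of members of $X$. Then $\Str(X)\in\IS(C)$, and
\begin{equation}\label{eq:domains}
X=\{f\in\Str(X)\mid\dom f\in\mathcal F\}.
\end{equation}
Indeed, if $f$ is a restriction of $f_1\in X$ and has the same domain as $f_2\in X$, then $f$ is the first binary projection composed with $f_1$ and $f_2$.

The family $\mathcal F$ is closed under preimages by maps $A^m\to A^n$ whose components lie in $C$. Let $Y\subseteq A^m$, and consider the map that sends $Y$ to $\mathbf a\in A^n$ and everything else to $\mathbf c\in A^n$. Its components lie in $C$ in each of the following cases:
\begin{itemize}
\item $(\mathbf a,\mathbf c)\in\alpha$;
\item $(\mathbf a,\mathbf c)\in\eps$ and $Y$ is saturated.
\end{itemize}
For each component then preserves $\alpha$ and has at most two values, which are not opposite. So it preserves all basic relations.

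If some $E\in\mathcal F$ is not saturated, choose $\alpha$-equivalent points $\mathbf a\in E$ and $\mathbf c\notin E$. It follows that $\mathcal F$ contains every set $Y$, and $X$ is strong by \eqref{eq:domains}.

Suppose now that all members of $\mathcal F$ are saturated. If one of them, $E\subseteq A^n$, is neither empty nor $A^n$, choose $\mathbf a\in E$ and $\mathbf c\notin E$ so that one of the two is $(0,\dots,0)$. It follows that $\mathcal F$ consists of all saturated sets. By \eqref{eq:domains} and Lemmas~\ref{lem:base} and~\ref{lem:saturated}, $X$ is then the third set in the chain. In the remaining case every member of $X$ is total or has empty domain, and $X$ is the first or the second set.
\end{proof}

Every finitary poset is isomorphic to one on a set of positive integers. Thus Theorems~\ref{thm:strong} and~\ref{thm:all} prove Theorem~\ref{thm:main}.

\section{Consequences for the classification problem}\label{sec:cons}

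\subsection{Finite lattices}

Not every finite lattice can occur as $\IS(C)$. The following argument is the usual one for lattices of subsemilattices, and it works on every finite set.

\begin{lemma}\label{lem:sd}
Let $X_1,X_2,X_3$ be strong partial clones with $X_1\cap X_2=X_1\cap X_3$. Then $X_1\cap X_2=X_1\cap(X_2\vee X_3)$.
\end{lemma}

\begin{proof}
Let $W_i$ be the set of relations preserved by $X_i$. By Theorem~\ref{thm:galois}, the same set $W$ of relations is definable from $W_1\cup W_2$ and from $W_1\cup W_3$. We have to show that $W$ equals the set $W'$ of relations definable from $W_1\cup(W_2\cap W_3)$.

Suppose not, and take $R\in W\setminus W'$ maximal under inclusion among those with the same coordinates. By grouping atoms we can write $R=R_1\cap R_2$ with $R_1\in W_1$ and $R_2\in W_2$. If $R_2\ne R$, then $R_2\in W'$ by maximality, and so $R\in W'$. Hence $R=R_2\in W_2$. In the same way $R\in W_3$, a contradiction.
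\end{proof}

\begin{theorem}\label{thm:finite}
Let $|A|\ge8$. A finite modular lattice is isomorphic to $\IS(C)$ for some clone $C$ on $A$ if and only if it is distributive.
\end{theorem}

\begin{proof}
By Birkhoff's representation theorem, every finite distributive lattice is $\U(P)$ for a finite poset $P$. So it occurs by Theorem~\ref{thm:main}.

Conversely, a strong partial clone containing $C$ has total part $C$ if and only if, for every $n$, it preserves the set of $n$-ary members of $C$, viewed as a relation with coordinate set $A^n$. Hence $\IS(C)$ is a sublattice of the lattice of strong partial clones. By Lemma~\ref{lem:sd} it does not contain the five-element lattice $M_3$. A modular lattice with no sublattice $M_3$ is distributive.
\end{proof}

\subsection{There is no Borel criterion}

The clones on $A$ form a closed subset $\mathcal L_A$ of the Cantor space $\{0,1\}^{\Op(A)}$. Every property of $C$ that is built from statements ``$f\in C$'' by negation and by countable conjunctions and disjunctions is Borel. Examples are the criterion in Theorem~\ref{thm:boolean}, the satisfaction of a Maltsev condition, and any property that quantifies only over functions, relations and integers.

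A subset of a Polish space is \emph{complete coanalytic} if it is coanalytic and every coanalytic subset of a Polish space is its preimage under a Borel map. Such a set is not Borel. We use two classical facts \cite[27.12 and 29.19]{Kec}:
\begin{itemize}
\item the well-orders form a complete coanalytic subset of the space of linear orders on the positive integers;
\item if $E\subseteq Y\times Y'$ is analytic, where $Y$ and $Y'$ are Polish, then the set of points of $Y$ with an uncountable section is analytic.
\end{itemize}

The map $P\mapsto C_P$ is Borel. Indeed, the primes were fixed independently of $P$. So the finitely many basic relations attached to an element $j$ depend only on the finite poset $\{k\mid k\preceq j\}$. Hence, for fixed $f$, the statement $f\in C_P$ is a countable conjunction of Borel conditions on $P$.

\begin{theorem}\label{thm:borel}
Let $|A|\ge8$. Then both sets
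\[ \{C\in\mathcal L_A\mid\I(C)\text{ is countable}\},\qquad\{C\in\mathcal L_A\mid\IS(C)\text{ is countable}\} \]
are complete coanalytic.
\end{theorem}

\begin{proof}
The pairs $(C,X)$ with $X\in\I(C)$ form a closed subset of $\mathcal L_A\times\{0,1\}^{\Par(A)}$, and so do those with $X\in\IS(C)$. Hence both sets are coanalytic.

For a linear order $\sqsubseteq$ on the positive integers, use Sierpi\'nski's device and define a poset $P$ by
\[ k\preceq j\iff k\le j\text{ and }k\sqsubseteq j. \]
This poset is finitary and depends continuously on $\sqsubseteq$. An infinite antichain, listed in its natural order, is a descending sequence for $\sqsubseteq$. Conversely, every infinite descending sequence for $\sqsubseteq$ has a subsequence that increases in the natural order, and this subsequence is an antichain. So $P$ has no infinite antichain if and only if $\sqsubseteq$ is a well-order.

Since $P$ is finitary, each up-set is generated by its minimal elements. Thus up-sets correspond bijectively to antichains, and $\U(P)$ is countable if and only if $P$ has no infinite antichain. By Theorem~\ref{thm:main}, the Borel map sending $\sqsubseteq$ to $C_P$ reduces the set of well-orders to each of the two sets.
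\end{proof}

The intervals are closed subsets of a Cantor space, so an uncountable one has continuum cardinality; compare \cite{ABT}. Theorem~\ref{thm:borel} therefore says that the property of having an interval of continuum cardinality is not Borel.

\begin{theorem}\label{thm:iso}
Let $|A|\ge8$. There is a Borel map $G\mapsto C(G)$ from simple graphs on $\mathbb N$ to clones on $A$ such that
\[ G\cong G'\iff\IS(C(G))\cong\IS(C(G'))\iff\I(C(G))\cong\I(C(G')). \]
\end{theorem}

\begin{proof}
Let $P(G)$ consist of the vertices and edges of $G$, coded as positive integers, with each edge above its two ends. This poset is finitary and determines $G$ up to isomorphism. Put $C(G):=C_{P(G)}$.

The completely join-irreducible elements of $\U(P)$ are the principal up-sets, and they form a poset dual to $P$. So each of the lattices $\U(P)$ and $\mathbf3\oplus\U(P)$ determines $P$ up to isomorphism. Now apply Theorem~\ref{thm:main}.
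\end{proof}

By \cite{FS}, isomorphism of structures in any countable language is Borel reducible to isomorphism of graphs. Hence it is also Borel reducible to isomorphism of intervals.

\subsection{Subclones with smaller intervals}

\begin{theorem}\label{thm:sub}
Let $|A|\ge8$. Every clone $C_P$ has a subclone $D$ with $|\IS(D)|=1$.

In particular, there are clones $D\subseteq C$ on $A$ such that $\IS(C)$ is isomorphic to the power set of $\mathbb N$, while $\IS(D)$ has one element.
\end{theorem}

\begin{proof}
For $j\in P$, let $B_j$ be built from $G_j$ like a cover, with a prime $b$ of its own, but without the piece added in (a) or (b). Infinitely many primes can be set aside for this purpose. We count these patterns among the covers. Let $\Sy'$ consist of $G_0$, all $B_{j,e}$ and all $B_j$, and put
\[ \Sigma:=\{\alpha,\eps\}\cup\{\rho_H\mid H\in\Sy'\},\qquad D:=\Pol\Sigma. \]
A tuple $x$ belongs to $\rho_j$ if and only if $x|_{G_0}\in\rho_0$ and $x|_{G_k}\circ\pi\in\rho_{B_k}$ for all $k\in P$ with $k\preceq j$. Thus $D\subseteq C_P$.

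Lemma~\ref{lem:rigid} holds for $\Sy'$. If $H$ is a cover, the proof is unchanged. If $H=G_0$, then $H$ has no hub, so neither has $\Pi$, and $\Pi=G_0$. Consequently Lemmas~\ref{lem:describe} and~\ref{lem:retract} hold for $\Sy'$ and $D$, with the same proofs. So do the first two cases in the proof of Lemma~\ref{lem:base}.

Those two cases show that every $X\in\IS(D)$ preserves $\Sigma$. Lemma~\ref{lem:describe} shows that every relation in $\Inv D$ is definable from $\Sigma$. Hence $X=\pPol\Sigma$. For the last claim, let $P$ be an infinite antichain.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:strong}, \ref{thm:all}, \ref{thm:finite}, \ref{thm:borel} and~\ref{thm:iso} show how far larger sets are from the Boolean case. On any finite set with at least eight elements, every finite distributive lattice is an interval $\IS(C)$, and countability of an interval cannot be expressed by a Borel condition on $C$. Theorem~\ref{thm:sub} gives a negative answer, on these sets, to the question in \cite{Sch} whether the interval of a clone embeds into the intervals of its subclones.

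\subsection{Open questions}

We do not know whether eight is the least possible size. Is the set of clones with a countable interval Borel when $|A|=3$?

There are only countably many clones of the form $\Pol\{\rho\}$, so Theorem~\ref{thm:borel} says nothing about them. Is there an algorithm that decides from $\rho$ whether the interval of $\Pol\{\rho\}$ is finite, or whether it is countable?

Finally, which non-modular finite lattices occur as $\IS(C)$? And does $\U(P)$ occur for every countable poset $P$, finitary or not?

\end{document}
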